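\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}

\def\sgn{\mathop{\rm sgn}\nolimits}
\def\KL{\mathop{\rm KL}\nolimits}

\begin{document}

\title{Riemannian Median beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a manifold of curvature at most $1$, the median of a probability
measure is the solution of a convex problem if the measure is carried
by a ball of radius less than $\pi/4$. In larger balls there may be
many medians. We show that the limit of efficient computation is
nevertheless $\pi/2$. In every convex ball of radius $\rho<\pi/2$, the
stochastic algorithm which moves towards random data points, restarted
polynomially many times, finds a global median with error
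$\varepsilon$ in a number of steps polynomial in $1/\varepsilon$. The
bound depends on $\rho$ alone, and not on the dimension, the measure
or a lower bound of the curvature. On spheres we also give a
deterministic algorithm whose running time is polynomial in the size
of the input and in $\log(1/\varepsilon)$. If the data are only known
to lie in an open hemisphere, the problem is NP-hard.
\end{abstract}

\maketitle

\section{introduction}

The Fermat-Weber problem asks for a point whose mean distance to a
given set of points is as small as possible. Its solutions, the
medians, are the standard robust substitute for the mean. The problem
makes sense on any Riemannian manifold, and it arises there in
directional statistics, shape analysis and radar signal processing.
Negative curvature makes the mean distance convex. Positive curvature
does not, since on the unit sphere the distance to a point loses its
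convexity beyond $\pi/2$.

For this reason the theory has been developed for data in a small
ball. Suppose that the curvature is at most $1$ and that the data lie
in a convex ball of radius $\rho<\pi/4$. Then the problem is convex.
Fletcher et al.\ \cite{Fletcher}, Yang \cite{Yang} and Afsari
\cite{Afsari} proved that the median is unique, apart from a degenerate
case, and Yang \cite{Yang} gave a subgradient algorithm with a rate of
convergence. Stochastic and proximal algorithms are due to Arnaudon et
al.\ \cite{ADPY}, Ba\v{c}\'ak \cite{Bacak}, and Ohta and P\'alfia
\cite{Ohta}. The general theory of geodesically convex optimization
applies as well, see Zhang and Sra \cite{Zhang}. In constant curvature
it includes the ellipsoid method of Criscitiello et al.\ \cite{CMB},
whose cost is polynomial in the dimension and in $\log(1/\varepsilon)$.
All these guarantees rest on convexity.

The Riemannian mean remains unique up to the radius $\pi/2$
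\cite{Afsari}, but the median does not. For example, put equal masses
at the vertices of an equilateral triangle just above the equator. The
mean distance is about $4\pi/9$ at a vertex and about $\pi/2$ at the
pole, so there are at least three medians. This difficulty has long
been known in location theory, see Drezner and Wesolowsky
\cite{Drezner}. The available global methods are branch and bound on
the sphere, as in Hansen et al.\ \cite{Hansen} and, for means,
Eichfelder et al.\ \cite{Eichfelder}, and the simulated annealing of
Arnaudon and Miclo \cite{Miclo}. We know of no bound for these or other
methods that is polynomial in both the dimension and $1/\varepsilon$
once convexity is lost.

The purpose of this paper is to determine the radius up to which a
global median can be computed in polynomial time. The answer is
$\pi/2$. For $\rho<\pi/2$ we prove that after $T$ steps the usual
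stochastic algorithm is within $O(T^{-1/2})$ of \emph{any prescribed}
median with probability at least $\frac14(T+1)^{-K}$, where $K$ depends
only on $\rho$ (Theorem \ref{hitting}). Restarting it gives a global
method of cost polynomial in $1/\varepsilon$ and independent of the
dimension (Theorem \ref{restart}). It also follows that the set of
medians has Minkowski dimension at most $2K$. On spheres of arbitrary
dimension we obtain a deterministic algorithm that is polynomial in
the number of digits required (Theorem \ref{sphere}). Finally, without
a fixed bound $\rho<\pi/2$ the problem on the sphere is NP-hard, even
for polynomially small errors (Theorem \ref{hard}). Our exponents are
large polynomials in $1/\cos\rho$, which we have not tried to optimize.
The last section shows that they have to be unbounded.

The main new point is Theorem \ref{substitute}. At distance $r$ from a
median, a relative change of order $r$ in the weights of the data turns
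the mean motion of the algorithm into a contraction towards that
median. The relative entropy of this change is of order $r^2$, so its
total cost along a trajectory is only logarithmic. The function by
which we measure the contraction comes from the work of Kendall
\cite{Kendall} on the hemisphere, see also Yokota \cite{Yokota}. We
also use the standard comparison of probabilities by relative entropy,
Maurey's sampling argument \cite{Pisier}, the Lyapunov-Schmidt
reduction, and the cubic form by which Nesterov \cite{Nesterov} encoded
the clique number.

From now on $M$ is a complete Riemannian manifold with distance $d$,
and $B=\bar B(a,\rho)$ is a closed ball which is convex, in the sense
that any two of its points are joined by a unique minimizing geodesic
and that this geodesic lies in $B$. The sectional curvatures near $B$
are at most $\Delta>0$, and \emph{we assume that
$0<\rho<\pi/(2\sqrt\Delta)$}. By scaling we take $\Delta=1$, and we put
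\[c=\cos\rho\in(0,1).\]
By Alexandrov's patchwork theorem $B$ is a CAT(1) space
\cite[Chapters II.1 and II.4]{BH}. Apart from the existence of medians,
this is all that Sections 2 to 4 use, so their results also hold for
convex balls in separable singular CAT(1) spaces. Geodesics have unit
speed. We shall often use that $r^2/5\le1-\cos r\le r$ for
$0\le r\le\pi$.

\begin{notation}
For $x,p,q\in B$ with $p\ne x$, we write
\[A(x;p,q)=\frac{\cos d(p,q)-\cos d(x,p)\cos d(x,q)}{\sin d(x,p)}.\]
\end{notation}

We first record two comparison estimates. Some care is needed because
a triangle in $B$ may have perimeter larger than $2\pi$.

\begin{lemma}\label{comparison}
Let $\gamma:[0,\ell]\to B$ be the geodesic from $x$ to $p\neq x$, and
let $q\in B$. Then for $0\le u\le\ell$,
\[\cos d(\gamma(u),q)\ge\cos u\,\cos d(x,q)+A(x;p,q)\sin u.\]
\end{lemma}

\begin{proof}
Call the two sides $h(u)$ and $g(u)$. They agree at $0$ and $\ell$.
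Since all distances are at most $2\rho<\pi$, the triangle with vertices
$q$ and $\gamma(u\pm\eta)$ has perimeter less than $2\pi$ when $\eta$ is
small. The CAT(1) inequality then gives
\[h(u-\eta)+h(u+\eta)\le2h(u)\cos\eta.\]
The functions $g$ and $w(u)=\cos(u-\ell/2)>0$ satisfy this relation
with equality. Suppose that $(h-g)/w$ has a negative minimum $-\epsilon$,
first attained at $u_0\in(0,\ell)$. Then $h-g+\epsilon w$ is nonnegative
and vanishes at $u_0$. By the relation above it vanishes at $u_0-\eta$
too, which contradicts the choice of $u_0$.
\end{proof}

\begin{lemma}\label{bounds}
We have $|A(x;p,q)|\le2d(x,q)/c$ and $|A(x;p,a)|\le1$.
\end{lemma}

\begin{proof}
Let $\ell=d(x,p)$, $r=d(x,q)$ and $A=A(x;p,q)$. The triangle inequality
gives $A\le\sin r$, and also $A\ge-\sin r$ if $\ell+r\le\pi$. Suppose
that $\ell+r>\pi$. Then $\rho>\pi/4$ and $\pi-2\rho\le\ell\le2\rho$, so
that $\sin\ell\ge\sin2\rho\ge c$. The numerator of $A$ equals
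$(\cos d(p,q)-\cos\ell)+(1-\cos r)\cos\ell$, whose absolute value is at
most $2r$. This proves the first bound. If $q=a$ and $\ell+r>\pi$, then
$r<\pi/2<\ell$ and $d(p,a)<\pi/2$, so $A>0$. This proves the second.
\end{proof}

\section{medians and stationary points}

Let $\mu$ be a Borel probability measure on $B$, and consider the
$1$-Lipschitz function
\[f(x)=\int d(x,p)\,\mu(dp),\qquad x\in B.\]

\begin{definition}
A median of $\mu$ is a point at which $f$ attains its minimum $f_*$ on
$B$. A point $m\in B$ is stationary if for every geodesic $\gamma$ in
$B$ with $\gamma(0)=m$,
\[\limsup_{u\to0+}\frac{f(\gamma(u))-f(m)}{u}\ge0.\]
\end{definition}

Every local minimum of $f$ is stationary. In the convex case the
stationary points are exactly the medians, as in
\cite{Yang}. We need stationarity in the following form.

\begin{proposition}\label{first order}
If $m$ is stationary, then for every $q\in B$,
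\[\int_{B\setminus\{m\}}A(m;p,q)\,\mu(dp)\le\mu\{m\}\sin d(m,q).\]
\end{proposition}

\begin{proof}
Both sides vanish if $q=m$. Otherwise let $\gamma$ be the geodesic from
$m$ to $q$. For $p\ne m$, Lemma \ref{comparison} gives
\[\limsup_{u\to0+}\frac{d(\gamma(u),p)-d(m,p)}{u}
\le-\frac{A(m;q,p)}{\sin d(m,p)}=-\frac{A(m;p,q)}{\sin d(m,q)}.\]
For $p=m$ the difference quotient equals $1$. All these quotients are
bounded by $1$, so the claim follows from Fatou's lemma.
\end{proof}

\section{a substitute for convexity}

We fix a stationary point $m$ and measure the distance to it by
\[\Phi(x)=\frac{1-\cos d(x,m)}{\cos d(x,a)}.\]
Note that $d(x,m)^2/5\le\Phi(x)\le2/c$.

\begin{notation}
For $x,p\in B$ we write
\begin{gather*}
r=d(x,m),\qquad \ell=d(x,p),\qquad \ell'=d(m,p),\\
U=1-\cos r,\qquad V=\cos d(x,a),\qquad V'=\cos d(m,a),
\end{gather*}
and we define
\begin{align*}
G(p)&=-A(x;p,m)-\frac UV A(x;p,a)\quad\text{if }p\ne x,& G(x)&=0,\\
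H(p)&=-A(m;p,x)-\frac U{V'}A(m;p,a)\quad\text{if }p\ne m,&
H(m)&=\sin r+U\tan d(m,a).
\end{align*}
\end{notation}

We shall see that $G(p)/V$ bounds the rate at which $\Phi$ increases
when $x$ moves towards $p$. Since $V,V'\ge c$, Lemma \ref{bounds} gives
\begin{equation}\label{size}
|G|\le3r/c.
\end{equation}
Proposition \ref{first order}, applied with $q=x$ and with $q=a$, gives
\begin{equation}\label{mean H}
\int H\,d\mu\ge0.
\end{equation}
The next lemma relates the two functions.

\begin{lemma}\label{identity}
Let $x\ne m$. Then\\

i) $G\sin\ell+H\sin\ell'\le-2cU$ for every $p\in B$;\\

ii) $G+H\le3U/c$ for every $p\ne x$.
\end{lemma}

\begin{proof}
$i)$ Expanding the definitions, we find
\begin{align*}
G\sin\ell&=\cos\ell-\cos\ell'-U\cos d(p,a)/V,\\
H\sin\ell'&=\cos\ell'-\cos\ell-U\cos d(p,a)/V'.
\end{align*}
The first formula also holds for $p=x$ and the second for $p=m$, both
sides being zero. It remains to add them and to use $\cos d(p,a)\ge c$
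and $V,V'\le1$.

$ii)$ Let $p\ne m$. From
$\sin\ell\cos\ell+\sin\ell'\cos\ell'=\sin(\ell+\ell')\cos(\ell-\ell')$
we get
\[-A(x;p,m)-A(m;p,x)=(\cot\ell+\cot\ell')\big(\cos r-\cos(\ell-\ell')\big).\]
The second factor lies in $[-U,0]$ because $|\ell-\ell'|\le r$. The
first factor is at least $2\cot2\rho\ge-1/c$. Thus the product is at
most $U/c$. By Lemma \ref{bounds}, each of the two other terms of $G+H$
is at most $U/c$. If $p=m$, then $-A(x;m,m)=-\sin r$ cancels the first
term of $H(m)$, and $G+H\le2U/c$.
\end{proof}

The mean of $G$ under $\mu$ may be positive, because $x$ may be
attracted by another median. A small change of the weights reverses
its sign.

\begin{theorem}\label{substitute}
Let $x\ne m$, let $\lambda=4/c^2$, and put
\[\theta(p)=\max\{0,\,1-\lambda r\sgn G(p)\}.\]
Then $\theta G+H\le-cU$ on $B$. Consequently,
$\int\theta G\,d\mu\le-cU$.
\end{theorem}

\begin{proof}
Observe that $\theta G\le G$. If $p=m$, the formula for $G\sin\ell$
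gives $G\le-U/\sin r$, so $G<0$ and $r|G|>cU$.

Suppose first that $r|G|\le cU$. Then $p\ne m$, and Lemma
\ref{identity} $i)$ yields
\[(G+H)\sin\ell'\le G(\sin\ell'-\sin\ell)-2cU\le r|G|-2cU\le-cU.\]
Since $0<\sin\ell'\le1$, we get $\theta G+H\le G+H\le-cU$.

Suppose now that $r|G|>cU$, so that $p\ne x$. If $\theta>0$, Lemma
\ref{identity} $ii)$ yields
\[\theta G+H=G+H-\lambda r|G|\le3U/c-4U/c\le-cU.\]
If $\theta=0$, then $G>0$ and $p\ne m$, and Lemma \ref{identity} $i)$
yields $H\le-2cU$.

The last assertion follows from (\ref{mean H}).
\end{proof}

\section{a stochastic algorithm}

\begin{notation}
For $x,p\in B$ and $t>0$, let $\Gamma_t(x,p)$ be the point of the
geodesic from $x$ to $p$ at distance $\min\{t,d(x,p)\}$ from $x$.
\end{notation}

The following is the stochastic algorithm of \cite{ADPY}, in the
proximal form of \cite{Bacak} and \cite{Ohta} which never moves past
the sampled point.

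\begin{algorithm}\label{algo}Stochastic algorithm with $T$ steps:\\
\textbf{Step 1:}\\
Fix any $x_0\in B$ and let $k=0$.\\
\textbf{Step 2:}\\
Draw $p_k$ according to $\mu$, independently of the past, and put
\[x_{k+1}=\Gamma_{t_k}(x_k,p_k),\qquad
t_k=\frac{28}{c^3(k+k_0)},\qquad k_0=\frac{112}{c^4}.\]
\textbf{Step 3:}\\
Increase $k$ by $1$. If $k=T$, return $x_T$. Otherwise go to step 2.
\end{algorithm}

All the stepsizes are at most $c/4$. We begin with the effect of one
step on $\Phi$.

\begin{lemma}\label{one step}
Let $0<t\le c/4$ and $u=\min\{t,\ell\}$. Then
\[\Phi(\Gamma_t(x,p))\le\Phi(x)+\frac{uG(p)}{V}+\frac{52\,t^2}{c^3}.\]
\end{lemma}

\begin{proof}
We may assume that $p\ne x$. Let $x'=\Gamma_t(x,p)$. As $u\le1/4$, we
have $u\le\tan u\le1.03u$, $\tan u-u\le u^2$ and $1/\cos u-1\le u^2$.
Lemma \ref{comparison} with $q=m$ and with $q=a$ gives
\begin{align*}
1-\cos d(x',m)&\le\big(U-A(x;p,m)\tan u+u^2\big)\cos u,\\
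\cos d(x',a)&\ge\big(V+A(x;p,a)\tan u\big)\cos u.
\end{align*}
Put $W=V+A(x;p,a)\tan u$. By Lemma \ref{bounds}, $W\ge c/2$. Dividing
the two inequalities we get
\[\Phi(x')\le\Phi(x)+\frac{G\tan u+u^2}{W}.\]
Moreover $|\tan u/W-u/V|\le5u^2/c^2$, and $|G|\le10/c$ by (\ref{size}).
The lemma follows.
\end{proof}

For probability measures $\nu\ll\mu$, let
$\KL(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ be the relative entropy. The
next result is the basic inequality for our algorithm.

\begin{proposition}\label{tilt}
For $x\in B$ and $0<t\le c/4$ there is a probability measure
$\nu_{x,t}\ll\mu$, depending measurably on $x$, such that
\begin{gather}
\int\Phi(\Gamma_t(x,p))\,\nu_{x,t}(dp)
\le\Big(1-\frac{c^3t}{14}\Big)\Phi(x)+\frac{100\,t^2}{c^4},\label{drift}\\
\KL(\nu_{x,t}|\mu)\le\frac{2000}{c^5}\,\Phi(x).\label{cost}
\end{gather}
\end{proposition}

\begin{proof}
If $r<15t/c^2$ we take $\nu_{x,t}=\mu$. Then $u|G|/V\le45t^2/c^4$ by
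(\ref{size}), and $c^3t\,\Phi(x)/14\le c^2tr/14\le2t^2$. So
(\ref{drift}) follows from Lemma \ref{one step}, and (\ref{cost}) is
trivial.

Let $r\ge15t/c^2$, and put $\eta(p)=\min\{1,\ell/t\}$, so that
$u=t\eta$. If $\ell<t$, then $p\ne m$, and Lemma \ref{identity} $i)$
together with (\ref{size}) gives
\[H\sin\ell'\le-2cU+3rt/c\le-2cU+cr^2/5\le-cU.\]
Thus $H\le-cU$ wherever $\eta<1$. By Theorem \ref{substitute},
\[\eta\theta G+H=\eta(\theta G+H)+(1-\eta)H\le-cU\]
on all of $B$, and (\ref{mean H}) yields
\begin{equation}\label{negative}
\int\eta\theta G\,d\mu\le-cU.
\end{equation}
In particular $Z=\int\theta\,d\mu$ is positive. We take
$\nu_{x,t}=\theta\mu/Z$. Since $Z\le1+\lambda\pi\le14/c^2$, inequality
(\ref{drift}) follows from (\ref{negative}) and Lemma \ref{one step}.

We turn to (\ref{cost}). If $\lambda r\le1/2$, then
$|\theta-1|\le\lambda r$ and $Z\ge1/2$. Using $\log s\le s-1$ we get
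\[\KL(\nu_{x,t}|\mu)\le\mathrm{Var}_\mu(\theta)/Z^2\le4\lambda^2r^2.\]
If $\lambda r>1/2$, then $\theta\le3\lambda r$. By (\ref{size}) and
(\ref{negative}) we have $3rZ/c\ge cU\ge cr^2/5$, that is,
$Z\ge c^2r/15$. Hence $\theta/Z\le180/c^4$ and
\[\KL(\nu_{x,t}|\mu)\le\log(180/c^4)\le6/c\le24\lambda^2r^2/c.\]
In both cases (\ref{cost}) follows, because $r^2\le5\Phi(x)$.
\end{proof}

The measures $\nu_{x,t}$ depend on the unknown point $m$, so they
cannot be sampled. But they differ so little from $\mu$ that the
unmodified algorithm behaves in the same way with polynomial
probability.

\begin{theorem}\label{hitting}
Let $K=4\cdot10^8c^{-15}$. For every stationary point $m$, in
particular for every median, for every $x_0\in B$ and every $T\ge1$,
Algorithm \ref{algo} satisfies
\[\mathbf P\Big(d(x_T,m)\le\frac{900}{c^5\sqrt T}\Big)
\ge\frac14\,(T+1)^{-K}.\]
The set of stationary points has upper Minkowski dimension at most
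$2K$.
\end{theorem}

\begin{proof}
Let $\mathbf P=\mu^{\otimes T}$ be the law of $(p_0,\dots,p_{T-1})$. Let
$\mathbf Q$ be the law under which $p_k$, given the past, has
distribution $\nu_{x_k,t_k}$. Put $e_k=\mathbf E_{\mathbf Q}\Phi(x_k)$
and $D=78400\,c^{-10}$. With $j=k+k_0$, inequality (\ref{drift}) reads
\[e_{k+1}\le(1-2/j)\,e_k+D/j^2.\]
Since $e_0\le2/c\le D/k_0$ and $(j-1)/j^2\le1/(j+1)$, induction gives
$e_k\le D/(k+k_0)$.

Let $E$ be the event that $\Phi(x_T)\le2D/T$. On $E$ we have
$d(x_T,m)^2\le10D/T$, which implies the stated bound on the distance.
By Markov's inequality, $\mathbf Q(E)\ge1/2$. By the chain rule for
relative entropy and (\ref{cost}),
\[\KL(\mathbf Q|\mathbf P)\le\frac{2000}{c^5}\sum_{k<T}e_k
\le\frac{2000D}{c^5}\log(T+1)\le\frac K2\log(T+1).\]
Relative entropy decreases when we pass to the partition $\{E,E^c\}$,
so
\[\KL(\mathbf Q|\mathbf P)\ge\mathbf Q(E)\log\frac1{\mathbf P(E)}-\log2.\]
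The two inequalities give $\mathbf P(E)\ge\frac14(T+1)^{-K}$.

Stationary points at mutual distances larger than $1800c^{-5}T^{-1/2}$
give rise to disjoint events, so there are at most $4(T+1)^K$ of them.
This proves the last assertion.
\end{proof}

We deduce the global method. By an operation we mean drawing one sample
from $\mu$, or evaluating $d$ or $\Gamma_t$ once.

\begin{theorem}\label{restart}
Let $\varepsilon,\delta\in(0,1)$. With probability at least $1-\delta$,
a point $x\in B$ with $f(x)\le f_*+\varepsilon$ can be found using
\[\big(2/(c\varepsilon)\big)^{O(c^{-15})}\log^2(2/\delta)\]
operations. The implied constant is absolute.
\end{theorem}

\begin{proof}
Let $T=\lceil(1800/(c^5\varepsilon))^2\rceil$, and run Algorithm
\ref{algo} independently $J=\lceil4(T+1)^K\log(2/\delta)\rceil$ times.
By Theorem \ref{hitting}, with probability at least $1-\delta/2$ one of
the outputs is within $\varepsilon/2$ of a median, and there
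$f\le f_*+\varepsilon/2$. Now draw
$\lceil80\varepsilon^{-2}\log(4J/\delta)\rceil$ new samples, and return
the output whose mean distance to them is smallest. By Hoeffding's
inequality, with probability at least $1-\delta/2$ all $J$ of these
means are within $\varepsilon/4$ of the corresponding values of $f$.
\end{proof}

\section{high accuracy on the sphere}

In this section $M$ is the unit sphere $\mathbb S^n\subset\mathbf R^{n+1}$
and $\mu=\sum_{i=1}^Nw_i\delta_{p_i}$, where $w_i>0$ and
$\langle p_i,a\rangle\ge c$. We minimize $f$ over the whole sphere. The
algorithm does not need to know $a$.

\begin{notation}
For $x\notin\{\pm p_1,\dots,\pm p_N\}$ we write
\begin{gather*}
\sigma_i(x)=\sin d(x,p_i),\qquad\tau(x)=\min_i\sigma_i(x),\\
S(x)=\sum_i\frac{w_i}{\sigma_i(x)},\qquad
\Lambda(x)=\sum_iw_i\cot d(x,p_i).
\end{gather*}
The functions $\sigma_i$ are defined and $1$-Lipschitz on the whole
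sphere.
\end{notation}

\begin{lemma}\label{balance}
Let $m$ minimize $f$ on $\mathbb S^n$. Then $m\in B$. If $m$ is not one
of the $p_i$, then
\[\sum_i\frac{w_i}{\sigma_i(m)}\,p_i=\Lambda(m)\,m\qquad\text{and}\qquad
\Lambda(m)\ge cS(m).\]
\end{lemma}

\begin{proof}
We may assume that $m$ is not one of the $p_i$. If
$\langle m,a\rangle<0$, reflecting $m$ in $a^\perp$ would bring it
closer to every $p_i$. Hence $\langle m,a\rangle\ge0$, so $m\ne-p_i$
and $f$ is smooth at $m$. The displayed equation says that the gradient
vanishes. Taking its scalar product with $a$ gives
$\Lambda(m)\langle m,a\rangle\ge cS(m)$. Therefore
$cS(m)\le\Lambda(m)\le S(m)$ and $\langle m,a\rangle\ge c$.
\end{proof}

The first task is to locate $m$ with an error that is small compared
with $\tau(m)$, however small $\tau(m)$ may be.

\begin{lemma}\label{list}
Let $\vartheta,\tau_0\in(0,1/2)$. There is an explicit list of
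\[(2N+5)^{O((c\vartheta)^{-2})}\log(1/\tau_0)\]
points with the following property. For every median $m$ which is not
one of the $p_i$ and has $\tau(m)\ge\tau_0$, some point $z$ of the list
satisfies $d(z,m)\le\vartheta\tau(m)$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(m)$. Choose $x_0\in\{\pm p_1,\dots,\pm p_N\}$ with
$d(x_0,m)=\arcsin\tau\le2\tau$. Let $P$ be the orthogonal projection
onto $x_0^\perp$, and write $Pp_i=\sigma_i(x_0)e_i$, where $e_i$ is a
unit vector or zero. Put $h=\sum_iw_ie_i$. These vectors depend only on
$x_0$. Applying $P$ to the equation of Lemma \ref{balance}, we get
\[Pm=\frac h{\Lambda(m)}+\sum_i\beta_ie_i,\qquad
\beta_i=\frac{w_i\,(\sigma_i(x_0)-\sigma_i(m))}{\Lambda(m)\,\sigma_i(m)}.\]
Here $\sum_i|\beta_i|\le2\tau S(m)/\Lambda(m)\le2\tau/c$. Since
$|Pm|=\tau$, it follows that $|h|/\Lambda(m)\le\tau+2\tau/c$. Also
$m-x_0=Pm-\beta_0x_0$ with $0\le\beta_0\le\tau$.

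Let $\tau'\in[\tau,2\tau)$ be a power of $2$. We have shown that
$m-x_0=(6\tau'/c)v$, where $v$ lies in the convex hull of
\[\mathcal E=\{0,\ \pm x_0,\ \pm h/|h|,\ \pm e_1,\dots,\pm e_N\},\]
the vectors $\pm h/|h|$ being omitted if $h=0$. The average of $q$
independent random elements of $\mathcal E$ with mean $v$ has mean
square distance at most $1/q$ from $v$. So some average $\bar v$ of $q$
elements of $\mathcal E$ satisfies $|\bar v-v|\le q^{-1/2}$. Take
$q=\lceil(40/(c\vartheta))^2\rceil$, and let $z$ be the normalization
of $x_0+(6\tau'/c)\bar v$. Then
\[d(z,m)\le\pi\cdot\frac{12\tau}{c\sqrt q}\le0.95\,\vartheta\tau.\]
The list consists of the points $z$ obtained from all choices of
$x_0$, $\tau'\in[\tau_0,1]$ and $\bar v$.
\end{proof}

Near such a point $z$ we rescale $f$. For $y\in z^\perp$, put
\[F(y)=\frac{f\big(\sqrt{1-\tau(z)^2|y|^2}\;z+\tau(z)y\big)-f(z)}
{S(z)\,\tau(z)^2}.\]
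The denominator is at most $1$, so an error in $F$ causes no larger
error in $f$.

\begin{lemma}\label{analytic}
There is an absolute constant $C_0\ge16$ such that the following
holds.\\

i) $F$ extends holomorphically to the complex ball $|y|\le1/16$, and
there $\|D^2F\|\le C_0$ and $\|D^3F\|\le C_0$.\\

ii) Let $m$ be as in Lemma \ref{list}, and let
$d(z,m)\le\vartheta\tau(m)$ with $\vartheta\le c/100$. Then there is an
explicit subspace $E\subset z^\perp$ of dimension at most $8/c$ such
that $D^2F(0)\ge c/2$ on the orthogonal complement $E^\perp$ of $E$ in
$z^\perp$.
\end{lemma}

\begin{proof}
$i)$ Write $p_i=\kappa_iz+\sigma_iu_i$, where $\sigma_i=\sigma_i(z)$ and
$u_i\in z^\perp$ is a unit vector. With $v=\tau(z)y$, the distance to
$p_i$ is
\[g_i(v)=\arccos\big(\kappa_i\sqrt{1-v\cdot v}+\sigma_i\,u_i\cdot v\big),\]
where the dot is the bilinear product. For complex $v$ with
$|v|\le\sigma_i/8$, the argument $\zeta$ of $\arccos$ satisfies
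$|\zeta-\kappa_i|\le\sigma_i^2/4\le(1-|\kappa_i|)/2$. On this disc
$|1-\zeta^2|\ge\sigma_i^2/4$, so $|\arccos'\zeta|\le2/\sigma_i$. Hence
$g_i$ is holomorphic and $|g_i(v)-g_i(0)|\le\sigma_i/2$. By Cauchy's
estimates, $\|D^2g_i\|\le C/\sigma_i$ and $\|D^3g_i\|\le C/\sigma_i^2$
for $|v|\le\sigma_i/16$, with $C$ absolute. Summing with the weights
$w_i$ and using $\tau(z)\le\sigma_i$, we obtain $i)$.

$ii)$ Along the geodesic from $m$ to $z$ we have
$\sigma_i\ge(1-\vartheta)\sigma_i(m)$. Hence
$S(z)\le S(m)/(1-\vartheta)$ and
$\Lambda(z)\ge\Lambda(m)-4\vartheta S(m)$. By Lemma \ref{balance},
$\Lambda(z)/S(z)\ge3c/4$. Since
$D^2g_i(0)=\cot d(z,p_i)\,(I-u_iu_i^{\mathsf T})$, we get
\[D^2F(0)\ge\frac{3c}4I-W,\qquad
W=\frac1{S(z)}\sum_i\frac{w_i}{\sigma_i(z)}\,u_iu_i^{\mathsf T}.\]
The matrix $W$ is positive semidefinite with trace $1$. Let $W'$ be any
such matrix with $\|W'-W\|\le c/8$, and let $E$ be spanned by the
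eigenvectors of $W'$ with eigenvalue larger than $c/8$. Then
$\dim E\le8/c$ and $W\le c/4$ on $E^\perp$.
\end{proof}

Thus $F$ is strongly convex in all but boundedly many directions. We
eliminate the convex directions. Put
\[R=\frac c{8C_0},\qquad R'=\frac{cR}{8C_0},\qquad
\vartheta=\frac{R'\sqrt c}{60}.\]
Write $y=(s,t)\in E\times E^\perp$, and let $L$ be the block of
$D^2F(0)$ on $E^\perp$.

\begin{lemma}\label{reduction}
Under the assumptions of Lemma \ref{analytic} ii), for complex $s$ with
$|s|\le R'$ the map
\[t\longmapsto t-L^{-1}\nabla_tF(s,t)\]
sends the complex ball $|t|\le R$ into itself and is
$\frac12$-Lipschitz there. Its fixed point $t(s)$ is holomorphic in $s$
and real for real $s$. The function $\varphi(s)=F(s,t(s))$ is bounded
by $1$. If $s$ minimizes $\varphi$ on the real cube
$\Xi=[-2\vartheta,2\vartheta]^{\dim E}$, then $(s,t(s))$ represents a
median.
\end{lemma}

\begin{proof}
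The median $m$ has coordinates $y_*=(s_*,t_*)$ with
$|y_*|\le\vartheta\tau(m)/\tau(z)\le2\vartheta\le R'$, and
$\nabla F(y_*)=0$. For $|s|,|t|\le R$ we have
$\|D^2F(s,t)-D^2F(0)\|\le2C_0R=c/4$. Since $\|L^{-1}\|\le2/c$, the map
is $\frac12$-Lipschitz. For $|s|\le R'$, the image of $0$ has norm at
most
\[\frac2c\,C_0\,|(s,0)-y_*|\le\frac{4C_0R'}c=\frac R2,\]
so the ball is invariant. The iterates of $0$ are holomorphic in $s$,
real for real $s$, and converge uniformly to $t(s)$. For $|y|\le2R$ we
have $|\nabla F(y)|\le3C_0R$, and hence $|F(y)|\le6C_0R^2\le1$.
Finally $s_*\in\Xi$, and $t(s_*)=t_*$ by uniqueness of the fixed point.
For real $s$, $\varphi(s)$ is a value of $F$ at a point of the sphere,
so it is at least $F(y_*)=\varphi(s_*)$.
\end{proof}

\begin{theorem}\label{sphere}
Fix $\rho<\pi/2$. There is a deterministic algorithm with the following
property. Its input consists of rational points
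$p_1,\dots,p_N\in\mathbb S^n$ lying in some ball of radius $\rho$,
positive rational weights with sum $1$, and an integer $b\geq1$. It
returns a point $x\in\mathbb S^n$ with $f(x)\le f_*+2^{-b}$ in
$(\mathcal L+b)^{O(c^{-7})}$ bit operations, where $\mathcal L$ is the
length of the input.
\end{theorem}

\begin{proof}
Let $\varepsilon=2^{-b-3}$ and let $m$ be a median. We produce a list
of candidates, one of which satisfies $f\le f_*+4\varepsilon$. It then
suffices to evaluate $f$ at each of them with error at most
$\varepsilon$ and to return the best one.

The points $p_i$ are candidates, so we may assume that
$d(m,p_i)>\varepsilon$ for all $i$. As $d(m,p_i)\le\pi/2+\rho$, we have
$\tau(m)\ge\tau_0=\min\{\varepsilon/2,c\}$. Form the list of Lemma
\ref{list} with the value of $\vartheta$ chosen above. Since
$\vartheta$ is a constant multiple of $c^{5/2}$, the list has
$(2N+5)^{O(c^{-7})}b$ points. For each point $z$ of the list with
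$\tau(z)\ge\tau_0/2$ we run the procedure below for a fixed number of
steps. We discard $z$ if $L$ fails to be at least $c/4$ or if an
iterate leaves the domain of $F$. It is enough to analyze a point with
$d(z,m)\le\vartheta\tau(m)$.

Let $k=\dim E\le8/c$. The cube $\Xi$ lies in the ball of radius
$R'/10$. By Cauchy's estimates on complex lines through $0$, the Taylor
polynomial of $\varphi$ of degree $D$ differs from $\varphi$ by at most
$10^{-D}$ on $\Xi$. Let $\psi$ be the polynomial of degree at most $D$
in each variable which interpolates $\varphi$ on the product of $k$
Chebyshev grids of $D+1$ points. Interpolation on one such grid has
norm at most $D+1$ in the supremum norm \cite[Chapter 15]{Trefethen}.
Therefore
\[\sup_\Xi|\psi-\varphi|\le\big(1+(D+1)^k\big)10^{-D}\le\varepsilon/2\]
for some $D=O(b+k^2)$. By Lemma \ref{reduction}, each value of
$\varphi$ can be computed with error $2^{-j}$ by $O(j)$ iterations. So
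we can compute a polynomial with rational coefficients which is within
$\varepsilon$ of $\varphi$ on $\Xi$.

The solvability of a system of $l$ polynomial inequalities of degree
$D'$ in $k$ real variables can be decided in $(lD')^{O(k)}$ times a
polynomial in the length of the coefficients bit operations
\cite{Renegar}. By bisection, first on the value and then on the
coordinates, we find $s\in\Xi$ which minimizes our polynomial up to
$\varepsilon$. Then $\varphi(s)\le\min_\Xi\varphi+3\varepsilon$. An
approximation of the point with coordinates $(s,t(s))$ is the required
candidate.

It remains to check that finite precision is enough. The conditions on
$z$ and $W'$ in Lemmas \ref{list} and \ref{analytic} leave room for
rounding, so $z$ and $E$ can be taken rational. In Lemma \ref{list},
the vectors $\pm h/|h|$ may be omitted when $|h|$ is below the working
precision, because $\Lambda(m)\ge c$. Once $z$ and $E$ are fixed, the
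computation involves square roots and $\arccos$ at distance
$2^{-O(\mathcal L+b)}$ or more from their singularities, linear algebra
with the well-conditioned matrix $L$, the iteration of a contraction,
and interpolation of polynomial degree. A polynomial number of digits
therefore suffices throughout.
\end{proof}

\section{the hemisphere is the limit}

We now let $\rho$ tend to $\pi/2$. The function $f$ can then imitate
any cubic form.

\begin{lemma}\label{cubic}
Let $\nu$ be a probability measure with mean zero on the ball of radius
$2$ in $\mathbf R^k$. Let $0<\beta\le1/4$, and let $e_1,\dots,e_J$ be
the standard basis of $\mathbf R^J$. Let $\mu$ be the law of
\[\big(\beta q,\ \sqrt{1-\beta^2|q|^2}\;e_j\big)\in\mathbf R^k\times\mathbf R^J,\]
where $q$ has law $\nu$ and $j$ is independent and uniform. Then $\mu$
is carried by a ball of the unit sphere with $\cos\rho=1/(2\sqrt J)$,
and for every unit vector $x=(y,z)$,
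\[\Big|f(x)-\frac\pi2+\frac{\beta^3}6\int\langle y,q\rangle^3\,\nu(dq)\Big|
\le C\big(\beta^5+J^{-1/2}\big),\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For the first claim take $a=(0,J^{-1/2}\sum_je_j)$. For the second we
use $d(x,p)=\pi/2-\arcsin\langle x,p\rangle$. If $|s|\le1/2$ and
$|s+s'|\le1$, then
\[\arcsin(s+s')=s+s^3/6+O(|s|^5+|s'|).\]
Apply this with $s=\beta\langle y,q\rangle$ and $|s'|\le|z_j|$. The
mean of $s$ is zero, and the mean of $|z_j|$ is at most $J^{-1/2}$.
\end{proof}

\begin{theorem}\label{hard}
It is NP-hard to approximate $f_*$ within $1/n$ for the uniform measure
on a finite set of rational points of $\mathbb S^n$. This remains true
when the points lie in a given ball with $\cos\rho\ge1/(2\sqrt n)$.
\end{theorem}

\begin{proof}
Consider a graph with $v$ vertices, $e\ge1$ edges and clique number
$\omega$. Give $\mathbf R^{v+e}$ a coordinate $y_i$ for each vertex and
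a coordinate $y_{ij}$ for each edge. Following \cite{Nesterov}, put
\[g(y)=\sum_{\text{edges }ij}y_iy_jy_{ij}.\]
By the theorem of Motzkin and Straus \cite{Motzkin}, the maximum of
$\sum_{\text{edges}}\xi_i\xi_j$ over probability vectors $\xi$ is
$\frac12(1-1/\omega)$. With the Cauchy-Schwarz inequality in the
variables $y_{ij}$, this gives
\[\max_{|y|\le1}g=\max_{0\le s\le1}s\sqrt{1-s}\,
\sqrt{\tfrac12(1-1/\omega)}=\sqrt{\tfrac2{27}(1-1/\omega)}.\]
The values for different $\omega\le v$ differ by at least $1/(8v^2)$.

To each edge $ij$ we attach the four vectors $q$ whose coordinates
$y_i,y_j,y_{ij}$ are $\pm1$ with product $1$, the other coordinates
being zero. They have sum zero, and
$\sum_q\langle y,q\rangle^3=24y_iy_jy_{ij}$. Let $\nu$ be uniform on
all these $4e$ vectors. Apply Lemma \ref{cubic} with
\[\beta=\frac{2u}{u^2+3},\qquad u=C'v^2,\qquad J=\lceil\beta^{-10}\rceil,\]
where $C'$ is a large integer constant. Since
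$\sqrt{1-3\beta^2}=(u^2-3)/(u^2+3)$, the points of $\mu$ are rational.
Their number and the dimension $n=v+e+J-1\geq J$ are polynomial in $v$.
We obtain
\[\Big|f_*-\frac\pi2+\frac{\beta^3}e\sqrt{\tfrac2{27}(1-1/\omega)}\Big|
\le2C\beta^5.\]
The main terms for different $\omega$ differ by at least
$\beta^3/(8v^4)$. If $C'$ is large, this exceeds $2(2C+1)\beta^5$. As
$1/n\le\beta^5$, an approximation of $f_*$ within $1/n$ determines
$\omega$.
\end{proof}

In particular, a running time polynomial in the size of the input, in
$1/\varepsilon$ and in $1/\cos\rho$ is impossible unless
$\mathrm P=\mathrm{NP}$, or $\mathrm{NP}\subset\mathrm{BPP}$ in the case
of randomized algorithms. The exponent $K$ of Theorem \ref{hitting}
cannot stay bounded either, and this needs no hypothesis from
complexity theory.

\begin{proposition}
For every $k\ge2$ there is a probability measure on a ball of radius
less than $\pi/2$ in a sphere whose set of medians contains a sphere of
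dimension $k-1$.
\end{proposition}

\begin{proof}
On $\mathbf R\times\mathbf R^k$, let $\nu$ give mass $1/2$ to the point
$(-1,0)$ and spread mass $1/2$ uniformly over $\{1\}\times\mathbb S^{k-1}$.
Then $\nu$ has mean zero, and for $y=(y_0,y')$,
\[\int\langle y,q\rangle^3\,\nu(dq)=\frac3{2k}\,y_0|y'|^2.\]
This form vanishes when $y'=0$ and has a positive maximum on the unit
ball. If $\beta$ is small and $J\geq\beta^{-10}$, the measure of Lemma
\ref{cubic} therefore has no median with $y'=0$. It is invariant under
the orthogonal group of $\mathbf R^k$, and the orbit of any median is a
sphere of dimension $k-1$.
\end{proof}

\begin{thebibliography}{30}

\bibitem{Afsari}
Afsari B. Riemannian $L^p$ center of mass: existence, uniqueness, and
convexity. Proc. Amer. Math. Soc. 139 (2011) 655-673.

\bibitem{ADPY}
Arnaudon M., Dombry C., Phan A. and Yang L. Stochastic algorithms for
computing means of probability measures. Stochastic Process. Appl. 122
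(2012) 1437-1455.

\bibitem{Miclo}
Arnaudon M. and Miclo L. Means in complete manifolds: uniqueness and
approximation. ESAIM Probab. Stat. 18 (2014) 185-206.

\bibitem{Bacak}
Ba\v{c}\'ak M. Computing medians and means in Hadamard spaces. SIAM J.
Optim. 24 (2014) 1542-1566.

\bibitem{BH}
Bridson M. R. and Haefliger A. \emph{Metric Spaces of Non-Positive
Curvature}. Springer, Berlin, 1999.

\bibitem{CMB}
Criscitiello C., Mart\'inez-Rubio D. and Boumal N. Open problem:
Polynomial linearly-convergent method for geodesically convex
optimization? Conference on Learning Theory (2023). arXiv:2307.12743.

\bibitem{Drezner}
Drezner Z. and Wesolowsky G. O. Facility location on a sphere. J. Oper.
Res. Soc. 29 (1978) 997-1004.

\bibitem{Eichfelder}
Eichfelder G., Hotz T. and Wieditz J. An algorithm for computing
Fr\'echet means on the sphere. Optim. Lett. 13 (2019) 1523-1533.

\bibitem{Fletcher}
Fletcher P. T., Venkatasubramanian S. and Joshi S. The geometric median
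on Riemannian manifolds with application to robust atlas estimation.
NeuroImage 45 (2009) S143-S152.

\bibitem{Hansen}
Hansen P., Jaumard B. and Krau S. An algorithm for Weber's problem on
the sphere. Location Science 3 (1995) 217-237.

\bibitem{Kendall}
Kendall W. S. Convexity and the hemisphere. J. London Math. Soc. (2) 43
(1991) 567-576.

\bibitem{Motzkin}
Motzkin T. S. and Straus E. G. Maxima for graphs and a new proof of a
theorem of Tur\'an. Canad. J. Math. 17 (1965) 533-540.

\bibitem{Nesterov}
Nesterov Yu. Random walk in a simplex and quadratic optimization over
convex polytopes. CORE Discussion Paper 2003/71, Louvain, 2003.

\bibitem{Ohta}
Ohta S. and P\'alfia M. Discrete-time gradient flows and law of large
numbers in Alexandrov spaces. Calc. Var. Partial Differential Equations
54 (2015) 1591-1610.

\bibitem{Pisier}
Pisier G. Remarques sur un r\'esultat non publi\'e de B. Maurey.
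\emph{S\'eminaire d'Analyse Fonctionnelle} 1980-1981, expos\'e 5,
\'Ecole Polytechnique.

\bibitem{Renegar}
Renegar J. On the computational complexity and geometry of the
first-order theory of the reals, Part I. J. Symbolic Comput. 13 (1992)
255-299.

\bibitem{Trefethen}
Trefethen L. N. \emph{Approximation Theory and Approximation Practice}.
SIAM, Philadelphia, 2013.

\bibitem{Yang}
Yang L. Riemannian median and its estimation. LMS J. Comput. Math. 13
(2010) 461-479. arXiv:0911.3474.

\bibitem{Yokota}
Yokota T. Convex functions and barycenter on CAT(1)-spaces of small
radii. J. Math. Soc. Japan 68 (2016) 1297-1323.

\bibitem{Zhang}
Zhang H. and Sra S. First-order methods for geodesically convex
optimization. Conference on Learning Theory (2016) 1617-1638.

\end{thebibliography}
\end{document}
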